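\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BLO}{\mathrm{BLO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title[The Garnett--Jones theorem for convex density bases]
{The Garnett--Jones distance theorem\\ for convex density bases}
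\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\B$ be a family of bounded open convex sets in $\R^d$ that is
invariant under translations and dilations. We prove that if Lebesgue's
density theorem holds for $\B$, then so does the Garnett--Jones theorem:
the distance to $L^\infty$ in $\BMO(\B)$ is comparable to the reciprocal
of the critical exponent of exponential integrability. The residual can
be taken to be a difference of two functions of correspondingly small
lower oscillation, and in this form the theorem holds if and only if
$\B$ is a density basis. For rectangles of arbitrary orientation the
distance formula itself is false. The proof bounds the $k$th iterate of
the maximal operator between two sets by a power of their density
product that does not depend on $k$. Since the sets of $\B$ have no
common axes, we move shapes along an averaging path in coordinate
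systems selected by stopping times, and show that the system changes
only a bounded number of times.
\end{abstract}
\maketitle

\section{Introduction and main results}
The theorem of Garnett and Jones \cite{gj} says that a function whose
oscillation on cubes is uniformly exponentially integrable at rate
$\alpha$ lies within $C/\alpha$ of $L^\infty$ in BMO, however large the
exponential integrals are. Jones's factorization
\cite{jones} and the work of Coifman and Rochberg \cite{cr} give more:
the residual is a difference of two functions whose lower oscillation is
at most $C/\alpha$. That argument uses the fact that powers of maximal
functions are $A_1$ weights, which Soria showed to fail already for
axis-parallel rectangles \cite{soria}.

Nielsen and \v{S}iki\'c studied the problem for general bases and
related it to a decomposition property of $A_2$ weights \cite{ns19}.
They recently solved it for the basis of all axis-parallel rectangles
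\cite{ns}; see also \cite{ns-a1} on $A_1$ decomposition for that basis.
Their proof treats one coordinate at a time and depends on the nesting
of intervals along each axis. For other bases the Garnett--Jones
property has to be assumed, as in their results on matrix weights
\cite{ns-matrix}. We prove it in every dimension for all translation and
dilation invariant convex bases that satisfy the density theorem. We
also show that the Coifman--Rochberg form of the theorem characterizes
these bases.

A \emph{convex basis} is a nonempty family $\B$ of nonempty bounded open
convex subsets of $\R^d$ that is invariant under translations and
positive dilations. Write $f_R=\av fR=|R|^{-1}\int_Rf$ and
$M_\B f(x)=\sup_{x\in R\in\B}\av{|f|}R$. We call $\B$ a \emph{density
basis} if, for each measurable $E$ and almost every $x$, the averages
$\av{\one_E}R$ tend to $\one_E(x)$ as the sets $R\in\B$ containing $x$
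shrink. By the theorem of Busemann and Feller
\cite[Chapter III]{guzman}, this is equivalent to the Tauberian
conditions
\begin{equation}\label{taub}
 |\{M_\B\one_E>\lambda\}|\le C(\lambda)|E|,\qquad 0<\lambda<1.
\end{equation}
Examples include every convex basis made of axis-parallel rectangles,
and the bases of tubes in the lacunary directions of
\cite{nsw,carbery}. Put
\[
 \|f\|_{\BMO}=\sup_{R\in\B}\av{|f-f_R|}R,\quad
 \|u\|_{\BLO}=\sup_{R\in\B}\bigl(u_R-\essinf_Ru\bigr),\quad
 K_\alpha(f)=\sup_{R\in\B}\av{e^{\alpha|f-f_R|}}R,
\]
where $u$ is real. Then $\|u\|_{\BMO}\le2\|u\|_{\BLO}$. Let
$a_*(f)=\sup\{\alpha>0:K_\alpha(f)<\infty\}$ and
$\dist(f,L^\infty)=\inf_{h\in L^\infty}\|f-h\|_{\BMO}$.

\begin{theorem}\label{distance}
For every convex density basis $\B$ in $\R^d$ there is a constant $C_\B$
with the following property. If $f\in L^1_{\rm loc}(\R^d)$ is real and
$K_\alpha(f)<\infty$, then $f=u-v+h$ with
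\begin{equation}\label{decomp}
 \|u\|_{\BLO}+\|v\|_{\BLO}\le\frac{C_\B}{\alpha},\qquad
 \|h\|_\infty\le\frac{C_\B}{\alpha}\log K_\alpha(f).
\end{equation}
For real or complex $f\in\BMO$ we have, with $1/\infty=0$,
\begin{equation}\label{formula}
 \frac{c_d}{a_*(f)}\le\dist(f,L^\infty)\le\frac{4C_\B}{a_*(f)}.
\end{equation}
\end{theorem}

By \cite[Theorems B and C]{ns-matrix}, every convex density basis
therefore has the $A_2$-decomposition property of \cite{ns19}, and the
logarithms of its matrix $A_p$ weights satisfy the uniform distance
bound proved there. The next theorem gives the converse.

\begin{theorem}\label{converse}
Let $\B$ be a convex basis.
\begin{enumerate}
\item[(a)] If $\B$ is not a density basis, there are $c>0$ and a real
$f$ with $a_*(f)=\infty$ such that $\|u\|_{\BLO}\ge c$ whenever
$f=u-v+h$ with $u,v\in\BLO$ and $h\in L^\infty$. Thus the decomposition
\eqref{decomp} holds for $\B$ if and only if $\B$ is a density basis.
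\item[(b)] If $d\ge2$ and $\B$ consists of the rectangles of all
orientations, there is a real $f$ with $a_*(f)=\infty$ and
$\dist(f,L^\infty)>0$.
\end{enumerate}
\end{theorem}

We do not decide whether \eqref{formula} alone can hold for some convex
basis without the density property.

The main step is an estimate for iterates of the maximal operator. For
two sets $E,F$ let
\[
 \theta(E,F)=\sup\bigl\{\av{\one_E}R\av{\one_F}R:
       R=R_1+\dots+R_d,\ R_1,\dots,R_d\in\B\bigr\}.
\]

\begin{theorem}\label{word}
For every convex density basis there are $C<\infty$ and $0<\sigma\le1$
such that
\[
 \pair{\one_E}{M_\B^k\one_F}\le C^k\,\theta(E,F)^\sigma\sqrt{|E||F|}
\]
for all $k\ge1$ and all sets $E,F$ of finite measure.
\end{theorem}

For the basis of all axis-parallel rectangles this is
\cite[Theorem 1.2]{ns}, where the exponent is explicit. We take from
that paper the plan of deriving the distance theorem from such an
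estimate, and the device of comparing lengths by their rank.

The proof of Theorem~\ref{word} begins by extracting a lacunary
structure from \eqref{taub} (Section~\ref{structure}). We use the tree
and percolation method of Bateman and Katz \cite{bk,bateman} and a
version for convex sets of the lacunarity of Parcet and Rogers
\cite{pr}. This structure gives three tools
(Section~\ref{estimates}): $L^p$ bounds for all $p>1$, a covering by
boxes in many coordinate systems, and a centered form of the Solyanik
estimates studied by Hagelstein and Parissis \cite{hp}. Boundedness for
large $p$ is due to Hagelstein and Stokolos \cite{hs}. For the full
range in the plane see \cite{solyanik-plane}, and \cite{klp} for
directional operators. We include proofs of the forms that we need.

The central argument is in Sections~\ref{crosssection} and
\ref{paths}. A shape that fits inside a set late in an averaging path is
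moved back to an earlier point of the path. In fixed coordinates each
edge can be moved over the whole path at once. We use a coordinate
system only back to the first time at which it had a given conditional
probability of belonging to the shape. At that time we can switch to a
system that reached this probability earlier. Each shape belongs to
boundedly many systems, so the number of switches is independent of $k$.
Section~\ref{correction} constructs the decomposition by two iterations
of Rubio de Francia type \cite{rubio}. The lower distance bound and
Theorem~\ref{converse} are proved in Section~\ref{conversesection}.

\section{Preliminaries}\label{prelim}
Constants $c,C$ may change from line to line. Up to the end of
Section~\ref{correction} they depend only on $d$, on the constants in
\eqref{taub}, and on the parameters indicated.

\paragraph{Shapes.}
A \emph{shape} is a nonempty bounded open convex set $B=-B$. It defines
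a norm $\|\xi\|_B=\sup_{x\in B}|\xi\cdot x|$ and an operator
$A_Bg(x)=\av g{x+B}$. A \emph{family} is a dilation invariant set of
shapes. We call it \emph{finite} if it has finitely many members up to
dilation. For a family $\cS$, let $M_\cS$ be the maximal operator over
all translates of its members. We often use the following observation.
If $Q$ is such a translate and $x+B\subseteq U$ for more than a fraction
$\lambda$ of the points $x\in Q$, then
\begin{equation}\label{halo}
 Q+B\subseteq\{M_\cS\one_U>\lambda\}.
\end{equation}
Indeed, $U$ has density greater than $\lambda$ in $Q+b$ for each
$b\in B$.

By John's theorem, each $R\in\B$ lies between translates of $P$ and
$d^2P$ for some open parallelepiped $P$ centered at the origin. Let
$\mathcal P$ be the family generated by these parallelepipeds. Then
$M_\B g$, $M_{\mathcal P}g$ and $\sup_{P\in\mathcal P}A_P|g|$ are
pointwise comparable, and the supremum may be restricted to a countable
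dense set.

\paragraph{Sums.}
For shapes $B,B'$, the function $\one_B*\one_{B'}$ vanishes outside
$B+B'$ and is bounded by $|2B\cap2B'|$. Hence
$|B||B'|\le|B+B'||2B\cap2B'|$. On $B+B'$ we also have
$\one_{3B}*\one_{3B'}\ge|2B\cap2B'|$. Thus
$A_{B+B'}\le9^dA_{3B}A_{3B'}$ on nonnegative functions, and
\begin{equation}\label{sums}
 A_{B_1+\dots+B_n}\le C A_{3^dB_1}\cdots A_{3^dB_n},\qquad n\le d.
\end{equation}

\paragraph{Boxes.}
Given linear coordinates, let $M_0$ be the strong maximal operator over
coordinate boxes. It is bounded on $L^p$ for $p>1$. Solyanik's theorem
\cite{solyanik,hp} states that
\begin{equation}\label{boxsol}
 |\{M_0\one_E>1-\lambda\}\setminus E|\le C\lambda^{1/d}|E|,
 \qquad 0<\lambda\le1/2 .
\end{equation}
The constants do not depend on the coordinates.

\section{Trees and frames}\label{structure}
In this section and the next, $\cS$ is a finite family satisfying
\begin{equation}\label{taub8}
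 |\{M_\cS\one_E\ge8^{-d}\}|\le C_T|E|\quad\text{for all measurable }E.
\end{equation}
All bounds depend on $\cS$ only through $d$ and $C_T$. We first limit
the branching of $\cS$, and then use this to choose coordinates.

Let $\eta\in\R^d\setminus\{0\}$. An \emph{$\eta$-tree} of depth $N$ and
precision $\epsilon$ in $\cS$ consists of vectors $\xi_u$, indexed by
the binary words of length less than $N$, and shapes $B_\lambda\in\cS$,
indexed by the words of length $N$, such that
\[
 \|\xi_u-b\eta\|_{B_\lambda}\le\epsilon\|\eta\|_{B_\lambda}
 \quad\text{whenever $b\in\{0,1\}$ and $ub$ is a prefix of $\lambda$.}
\]

\begin{lemma}\label{tree}
For some $N=N(d,C_T)$, the family $\cS$ contains no $\eta$-tree of depth
$N$ and precision $\epsilon=4^{-N}$, for any $\eta$.
\end{lemma}
\begin{proof}
Suppose there is such a tree, and dilate its shapes so that
$\|\eta\|_{B_\lambda}=1$. Take independent uniform phases
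$\omega_u\in\R/\mathbb Z$. Let $E_\lambda$ be the set of $x$ with
\[
 (\xi_u-b\eta)\cdot x+\omega_u\in[b/2,(b+1)/2]\pmod 1
\]
for every prefix $ub$ of $\lambda$. Define $E_\lambda^+$ by lengthening
each arc by $\epsilon$ at both ends, so that
$E_\lambda+B_\lambda\subseteq E_\lambda^+$. Let $E$ and $E^+$ be the
unions over $\lambda$.

Fix $x$ with $t=\eta\cdot x\in(0,1/2)$. At each node the two conditions
have probability $1/2$ each, and both hold with probability $t$. Hence
$\PP(x\in E)=p_N$, where $p_0=1$ and $p_{n+1}=p_n-tp_n^2$. Since
$t\le1/p_{n+1}-1/p_n\le2t$,
\[
 \PP(x\in E)\ge\frac1{1+2Nt},\qquad
 \PP(x\in E^+)\le\frac1{Nt}+2^{N+2}\epsilon .
\]
The slab $H=\{y:1/4<\eta\cdot y<1/2\}$ meets $x+B_\lambda$ in a set
containing a translate of $B_\lambda/8$. So if $x\in E_\lambda$, then
$E^+\cap H$ has density at least $8^{-d}$ in $x+B_\lambda$. Restrict $x$
to a cylinder about the axis $\R\eta$ whose radius exceeds the diameters
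of all $B_\lambda$, and restrict $E^+\cap H$ to the doubled cylinder.
Applying \eqref{taub8} and taking expectations gives
\[
 \frac{\log(1+N)}{2N}=\int_0^{1/2}\frac{dt}{1+2Nt}
 \le 2^dC_T\Bigl(\frac1N+2^{-N}\Bigr).
\]
This is false for large $N$.
\end{proof}

A \emph{frame} of distortion $r$ for $\cS$ on a subspace $V$ consists of
a decomposition $V=W_1\oplus\dots\oplus W_m$ into \emph{blocks}, a
Euclidean norm on each block, and positive numbers $\ell_\mu(B)$,
homogeneous of degree one under dilation of $B$, such that
\[
 r^{-1}\ell_\mu(B)|w|\le\|w\|_B\le\ell_\mu(B)|w|,
 \qquad w\in W_\mu,\ B\in\cS .
\]
The \emph{slices} of the frame are the families
\[
 \cS_{\mu\nu t}=\{B\in\cS:2^t\le\ell_\mu(B)/\ell_\nu(B)<2^{t+1}\},
 \qquad \mu<\nu,\ t\in\mathbb Z .
\]
The empty family has \emph{order} $0$. A family has order at most $r+1$
if it is a union of two families of order at most $r$, or if it has a
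frame on $\R^d$ of distortion $r$ whose slices all have order at most
$r$. Passing to a subfamily does not increase the order.

\begin{proposition}\label{order}
The order of $\cS$ is bounded in terms of $d$ and $C_T$.
\end{proposition}
\begin{proof}
We prove the following assertion $(H_j)$ by downward induction on $j$:
if $\cS$ has a frame of distortion $r$ on a $j$-dimensional subspace
$V$, with slices of order at most $r$, then its order is bounded in
terms of $r,d,C_T$. The assertion $(H_d)$ holds by definition. The
assertion $(H_1)$ is the proposition, since any line carries a frame
with no slices. Assume $(H_{j+1})$ and fix a frame as in $(H_j)$.

\paragraph{Light families.}
Take $N,\epsilon$ from Lemma~\ref{tree} and put
$\epsilon_1=\epsilon/(2r)$. For a subfamily $\cT$, let $\rk_\eta\cT<N$
be the largest depth of an $\eta$-tree of precision $\epsilon$ in $\cT$,
with $\rk_\eta\emptyset=-1$. Choose an $\epsilon_1$-net of bounded size
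in the unit sphere of each block, and let $\Psi(\cT)$ be the sum of
$\rk_\eta\cT$ over the points of these nets. Call $\cT$ \emph{light} if
$\Psi(\cT)<\Psi(\cS)$, and \emph{$n$-small} if it is a union of at most
$n$ light families. The function $\Psi$ takes boundedly many values, and
subfamilies inherit the hypothesis. By a second induction we may
therefore assume that $\cS$ is nonempty and that light families have
bounded order.

For $\xi\in\R^d$ and $0\ne w\in W_\mu$, at least one of
\begin{equation}\label{split}
 \{B:\|\xi\|_B\le\epsilon_1|w|\ell_\mu(B)\},\qquad
 \{B:\|\xi-w\|_B\le\epsilon_1|w|\ell_\mu(B)\}
\end{equation}
is light. To see this, scale $\xi$ and $w$ so that $|w|=1$, and take a
net point $\eta$ within $\epsilon_1$ of $w$. The first family satisfies
$\|\xi\|_B\le\epsilon\|\eta\|_B$ and the second satisfies
$\|\xi-\eta\|_B\le\epsilon\|\eta\|_B$. If neither were light, each would
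contain an $\eta$-tree of depth $\rk_\eta\cS$. Joining these at the root
$\xi$ would give a deeper tree.

\paragraph{Choosing a new vector.}
Set $C_0=1$, $n_0=0$, and
\[
 C_i=1+2iC_{i-1}/\epsilon_1,\qquad n_i=i(n_{i-1}+1),\qquad
 \epsilon_2=\epsilon_1/(2C_d).
\]
For $\zeta\notin V$ and $0\ne w\in W_\mu$, the passage from $\zeta$ to
$\zeta-w$ is a \emph{move in block $\mu$} if the family
\[
 \cS[\zeta,w]=\{B:\|\zeta-w\|_B\le\epsilon_2|w|\ell_\mu(B)\}
\]
is not $n_d$-small. For a move, \eqref{split} gives
\begin{equation}\label{move}
 |w|\ell_\mu(B)\le\|\zeta\|_B/\epsilon_1
 \quad\text{for all $B$ outside a light family.}
\end{equation}
Consider a finite sequence of moves from $\zeta$ to $\zeta'$ that uses
at most $i\le d$ blocks. We claim that successive moves in the same
block at least halve in length, and that
$\|\zeta'\|_B\le C_i\|\zeta\|_B$ outside an $n_i$-small family.

This is trivial for $i=0$; assume it for $i-1$. Let $w,w'$ be successive
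moves in block $\mu$, the first starting at $\zeta_1$ and the second at
$\zeta_2$. The moves between them use at most $i-1$ blocks. Since
$\cS[\zeta_1,w]$ is not $(n_{i-1}+1)$-small, it contains a shape $B$
with
\[
 |w'|\ell_\mu(B)\le\frac{\|\zeta_2\|_B}{\epsilon_1}
 \le\frac{C_{i-1}\|\zeta_1-w\|_B}{\epsilon_1}
 \le\frac12|w|\ell_\mu(B).
\]
So the total displacement in block $\mu$ is at most twice the length of
its first move. The moves before that first move also use at most $i-1$
blocks. By \eqref{move}, the displacement in block $\mu$ thus has
$B$-norm at most $2C_{i-1}\|\zeta\|_B/\epsilon_1$ outside an
$(n_{i-1}+1)$-small family. Summing over the blocks proves the claim.

Start from any $\zeta_0\notin V$. Every move has length at least
\[
 \min_{B,\mu}\ \inf_{v\in V}\frac{\|\zeta_0-v\|_B}{\epsilon_2\ell_\mu(B)},
\]
which is positive because $\cS$ is finite. By the claim, every sequence
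of moves terminates. We obtain $\zeta\notin V$ for which all the
families $\cS[\zeta,w]$ are $n_d$-small.

\paragraph{The new slices.}
Add the block $\R\zeta$, with $|\zeta|=1$ and
$\ell_{m+1}(B)=\|\zeta\|_B$. By $(H_{j+1})$, it suffices to bound the
order of each new slice
\[
 \{B:\rho\ell_\mu(B)/2<\|\zeta\|_B\le\rho\ell_\mu(B)\},\qquad\rho=2^{-t}.
\]
Put $\epsilon_3=\epsilon_2/8$. Suppose that a shape in this slice has
$\|\zeta-w\|_B<\epsilon_3\rho\ell_\mu(B)$ for some $w\in W_\mu$. Then
$\rho/4\le|w|\le2r\rho$, and $B\in\cS[\zeta,w']$ for a point $w'$ of an
$\epsilon_3\rho$-net in this annulus. These shapes lie in boundedly many
light families.

Every other shape of the slice satisfies
\[
 \max\bigl(\epsilon_3|s|,\ |w|/r-|s|\bigr)
 \le\frac{\|s\zeta/\rho+w\|_B}{\ell_\mu(B)}\le|s|+|w|,
 \qquad s\in\R,\ w\in W_\mu .
\]
For these shapes $W_\mu\oplus\R\zeta$ can serve as a single block of
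bounded distortion, with the same function $\ell_\mu$. The slices of the
resulting frame on $V\oplus\R\zeta$ are contained in the old slices, so
$(H_{j+1})$ bounds the order of this part as well.
\end{proof}

\section{Three estimates for a family of bounded order}\label{estimates}
The rest of the proof uses the structure of $\cS$ only through the next
proposition. A \emph{label} is an index $\beta$ with an associated basis
of $\R^d$. We write $B^\beta$ for the smallest open parallelepiped
containing $B$ with edges parallel to that basis.

\begin{proposition}\label{three}
There are $L,C,\omega>0$ depending only on $d$ and $C_T$ such that the
following hold.
\begin{enumerate}
\item[(a)] $\|M_\cS\|_{p\to p}\le C_p$ for $1<p\le\infty$, with $C_p$
depending only on $p,d,C_T$.
\item[(b)] There is a finite set of labels, and each $B\in\cS$ has a set
$\cL(B)$ of at most $L$ of them, with the following property. For each
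open $U$ of finite measure there are open sets $U_\beta$ with
$\sum_\beta|U_\beta|\le L|U|$ such that $x+B\subseteq U$ implies
$x+B^\beta\subseteq U_\beta$ for some $\beta\in\cL(B)$.
\item[(c)] For open $U$, measurable $X$ and $0<\gamma<1$,
\[
 \bigl|\{x\in X:\ x+B\subseteq U\text{ and }\av{\one_X}{x+B}\le\gamma
       \text{ for some }B\in\cS\}\bigr|\le C\gamma^\omega|U| .
\]
\end{enumerate}
\end{proposition}

We argue by induction on the order. All three statements pass to a union
of two families. So let $\cS$ have a frame on $\R^d$ of distortion $r$
whose slices have order at most $r$, and assume the proposition for
families of order at most $r$. Constants may depend on $r$.

\subsection{Comparison with a box}
Choose linear coordinates in which the blocks are coordinate subspaces
with their standard norms. Write $\xi=\sum\xi_\mu$ with
$\xi_\mu\in W_\mu$, and put
$\widehat B=\prod_\mu(-\ell_\mu(B),\ell_\mu(B))^{\dim W_\mu}\supseteq B$.

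Fix a smooth radial probability density that is positive exactly on the
open ball of radius $1/2$. Transfer it by a linear map taking the unit
ball to the John ellipsoid $J_B$, where
$J_B\subseteq B\subseteq\sqrt d\,J_B$. Let $T_B$ be convolution with the
resulting density, and let $\widehat T_B$ be convolution with the
product of its marginals on the blocks. The kernel of $\widehat T_B$ is
at most $C\one_{\widehat B}/|\widehat B|$. It is at least
$c/|\widehat B|$ on the product of the projections of $J_B/4$.
Consequently, for $g\ge0$ and $y\in x+J_B/8$,
\begin{equation}\label{kernels}
 T_Bg(y)\le C\av g{x+B},\qquad
 c\av g{x+c\widehat B}\le\widehat T_Bg(y)\le C\av g{x+2\widehat B}.
\end{equation}

Let $i$ run over the choices of a nonempty set of pairs $\mu<\nu$
together with an integer $t$ for each chosen pair. Let $\cS_i$ be the
intersection of the corresponding slices. Each $\cS_i$ has order at most
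$r$, only finitely many are nonempty, and each shape lies in at most
$2^{d^2}$ of them. The next lemma is a two-sided form of the
decomposition used in \cite{pr}.

\begin{lemma}\label{compare}
For all sufficiently large $\Lambda$ there are Fourier multiplier
operators $S_i$ such that, for every $B\in\cS$,
\[
 |T_Bg-\widehat T_Bg|\le\frac C\Lambda M_0g
       +C\sum_{i:\,B\in\cS_i}(T_B+M_0)|S_ig| .
\]
Moreover $\|(\sum_i|S_ig|^2)^{1/2}\|_p\le C_{p,\Lambda}\|g\|_p$ for
$1<p<\infty$, with $C_{2,\Lambda}\le C\Lambda$.
\end{lemma}
\begin{proof}
Take a smooth $\phi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$,
and put
\[
 s_{\mu\nu t}(\xi)=\phi\left(
   \frac{t+\log_2(|\xi_\mu|/|\xi_\nu|)}{\log_2(2d\Lambda)}\right).
\]
The symbol of $S_i$ is the product of the functions $s_{\mu\nu t}$
chosen by $i$. The sums $\sum_t\pm s_{\mu\nu t}$ are Mikhlin multipliers
on $W_\mu\oplus W_\nu$, uniformly in the signs. Khintchine's inequality,
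applied once for each pair, gives the square function bound. For $p=2$,
Plancherel's theorem gives a constant that is a power of $\log\Lambda$.

Fix $B$ and rescale the blocks so that all $\ell_\mu(B)=1$. If $m_B$ is
the symbol of $T_B$, then $T_B-\widehat T_B$ has symbol
$D(\xi)=m_B(\xi)-\prod_\mu m_B(\xi_\mu)$, which vanishes on each block.
Put $\chi_\mu(\xi)=\phi(\Lambda|\xi-\xi_\mu|/|\xi_\mu|)$. For large
$\Lambda$ the cones $|\xi-\xi_\mu|\le2|\xi_\mu|/\Lambda$ meet only at
the origin, and $\|\xi\|_B\ge|\xi_\mu|/(2r)$ on the $\mu$th cone. All
derivatives of $D$ therefore decay rapidly on that cone, uniformly in
$B$. Split $D\chi_\mu$ smoothly into pieces with $|\xi_\mu|\sim2^j$.
Since $D$ vanishes on $W_\mu$, the $j$th piece is
$C\Lambda^{-1}2^{-|j|}$ times a normalized bump function on the box
$|\xi_\mu|\lesssim2^j$, $|\xi-\xi_\mu|\lesssim2^j/\Lambda$. Hence the
operator with symbol $D\sum_\mu\chi_\mu$ is pointwise dominated by
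$C\Lambda^{-1}M_0$.

The operator with symbol $D'=D(1-\sum_\mu\chi_\mu)$ is then dominated by
$T_B+CM_0$. Suppose $D'(\xi)\ne0$, and let $\xi_\mu$ be the largest
component. Since $\chi_\mu(\xi)\ne1$, another component satisfies
$|\xi_\nu|\ge|\xi_\mu|/(d\Lambda)$. In the original coordinates this
says that $D'\prod(1-s_{\mu\nu t})=0$, where the product is over the
slices containing $B$. Expanding the product completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{three}}
\paragraph{The maximal operator.}
We use the interpolation argument of \cite{nsw,carbery,pr}. It suffices
to take $1<p\le2$. The norm $\Gamma=\|M_\cS\|_{p\to p}$ is finite
because $\cS$ is finite. The map
$(g_i)\mapsto((M_{\cS_i}+M_0)g_i)$ has norm at most $C_p$ on
$L^p(\ell^p)$ by induction, and at most $C_p\Gamma$ on
$L^p(\ell^\infty)$. Linearization and interpolation give the bound
$C_p\Gamma^{1-p/2}$ on $L^p(\ell^2)$. Since
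$M_\cS g\le C\sup_BT_B|g|$, Lemma~\ref{compare} with a fixed $\Lambda$
yields $\Gamma\le C_p\Gamma^{1-p/2}$. This proves (a).

\paragraph{The covering.}
For a set $X$ of finite measure and $0<\lambda<1$, take
$\Lambda=C/\lambda$ and define the open sets
\[
 Y_i(X,\lambda)=\{M_\cS(M_\cS+M_0)S_i\one_X>c\lambda\}.
\]
By (a) and the square function bound,
$\sum_i|Y_i(X,\lambda)|\le C\lambda^{-4}|X|$. Suppose that $x+B$ is not
contained in $Y_i(X,\lambda)$ for any $i$ with $B\in\cS_i$. For each
such $i$, the function $(M_\cS+M_0)S_i\one_X$ then has average at most
$c\lambda$ on $x+B$. For small $c$, Lemma~\ref{compare} gives a point
$y\in x+J_B/8$ with
\begin{equation}\label{nojump}
 |T_B\one_X(y)-\widehat T_B\one_X(y)|\le\lambda .
\end{equation}

Apply this with $X=U$ and $\lambda=1/2$. If $x+B\subseteq U$, then
$T_B\one_U=1$ on $x+J_B/8$. By \eqref{kernels}, either
$x+B\subseteq Y_i(U,1/2)$ for some $i$ with $B\in\cS_i$, or
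\[
 x+\widehat B\subseteq U^*:=\{M_0\one_U>c\}.
\]
Give every shape one label for the present coordinates, with the set
$U^*$. Add the disjoint union of the label sets of the families $\cS_i$,
with the sets obtained by applying (b) to $\cS_i$ and $Y_i(U,1/2)$. This
proves (b).

\paragraph{Points of low density.}
We may assume that $|U|<\infty$ and replace $X$ by the set to be
estimated, so that $X\subseteq U$. Let $\omega\le1$ be the exponent for
families of order at most $r$, and put $\lambda=\gamma^{\omega/5}$.
Consider the points $x\in X$ having a witness $B\in\cS_i$ with $x+B$
inside $Y_i(U,1/2)$ or inside $Y_i(X,\lambda)$, for some $i$. By
induction their measure is at most
$C\gamma^\omega\lambda^{-4}|U|=C\lambda|U|$. For every other $x\in X$, a
witness satisfies $x+\widehat B\subseteq U^*$, and \eqref{kernels} and
\eqref{nojump} give $\av{\one_X}{x+c\widehat B}\le C\lambda$. By
\eqref{boxsol} for $U^*\setminus X$, these points have measure at most
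$C\lambda^{1/d}|U|$. This proves (c) with exponent $\omega/(5d)$. \qed

\smallskip
Applying (a) to the finite subfamilies of $\mathcal P$ shows that $M_\B$
is bounded on $L^p$ for all $p>1$ when $\B$ is a convex density basis.

\section{Filling a cross}\label{crosssection}
We will move a box along a path by moving its axes. The following lemma
recovers the box from the axes at a polynomial cost. It plays the role
of the crossing argument in \cite[Section 3]{ns}.

\begin{lemma}\label{cross}
Let $e_1,\dots,e_n$ be linearly independent, let $W$ be open of finite
measure, and let $0<\gamma\le1/2$. There are an open set $W'$ and a
measurable set $Z$ with
\[
 |W'|\le\gamma^{-C}|W|,\qquad |Z|\le\gamma|W|,
\]
where $C=C(n)$, such that the following holds. If $x\notin Z$, $h_a>0$
and $x+(-h_a,h_a)e_a\subseteq W$ for all $a$, then
$x+\sum_a(-h_a,h_a)e_a\subseteq W'$.
\end{lemma}
\begin{proof}
For $n=1$ take $W'=W$. Let $n>1$ and $\kappa=\gamma/(n+4)$. For $x\in W$
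let $h_a(x)$ be the largest $h\le\infty$ with $x+(-h,h)e_a\subseteq W$,
and let $I(x)$ be the component of $x$ in $W\cap(x+\R e_n)$. Put the
null set where $I(x)$ is unbounded into $Z$. Also put into $Z$ each $x$
such that, for some $a<n$, at most a fraction $\kappa$ of the points
$y\in I(x)$ have $h_a(y)\ge h_a(x)$. For each $a$ these points fill at
most a fraction $\kappa$ of every component.

Let $M_n$ be the one-dimensional maximal operator along $e_n$ and put
$W_1=\{M_n\one_W>\kappa\}$. This set is open and $|W_1|\le2|W|/\kappa$.
For each remaining $x$ and each $a<n$,
\[
 I(x)+(-h_a(x),h_a(x))e_a\subseteq W_1 .
\]
Apply the inductive hypothesis to $W_1$ with parameter $\kappa^2$,
obtaining $W_1'$ and $Z_1$ with $|Z_1|\le2\kappa|W|$. Add to $Z$ the
components in which $Z_1$ has density at least $1/2$. Then
$|Z|\le(n+4)\kappa|W|$.

Let $x\in W\setminus Z$ and $H=\sum_{a<n}(-h_a(x),h_a(x))e_a$. More than
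half of the points $y\in I(x)$ have $y+H\subseteq W_1'$. Hence $I(x)+H$
lies in $W'=\{M_n\one_{W_1'}>1/2\}$, and $|W'|\le4|W_1'|$.
\end{proof}

\section{Moving a shape along a path}\label{paths}
Let $\B$ be a convex density basis and let $|E|=1$. Fix measurable maps
$P_1,\dots,P_k:\R^d\to\mathcal P$ with finitely many values. They define
a random path: $z_0$ is uniform in $E$ and, given the past, $z_j$ is
uniform in
\[
 R_j=z_{j-1}+P_j(z_{j-1}),\qquad 1\le j\le k .
\]
Let $\cS$ be the finite family generated by the sums of at most $d$
values of these maps, and write $M=M_\cS$. By \eqref{sums},
$M\le CM_\B^d$. Thus \eqref{taub8} holds, and Proposition~\ref{three}
applies to $\cS$ with constants that depend only on $\B$.

Let $\rho$ be the sum of the densities of $z_0,\dots,z_k$. For $g\ge0$
we have $\mathbb E g(z_j)\le\pair{\one_E}{M^jg}$. Therefore
$\|\rho\|_2\le C^k$, and
\begin{equation}\label{visit}
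 \PP(z_j\in Z\text{ for some }j)\le\int_Z\rho\le C^k|Z|^{1/2}.
\end{equation}

\begin{proposition}\label{transport}
There are $\delta_0,C>0$ depending only on $\B$ with the following
property. Let $0<\delta\le\delta_0^k$, let $\Omega$ be open with
$|\Omega|\le\delta^{-1}$, and let $B\in\cS$ be a measurable function of
the path with finitely many values. Then there is a nonrandom open set
$U$ with $|U|\le\delta^{-C}$ such that, with probability at least
$1-\delta$, the following implication holds for all $1\le s\le t\le k$:
\[
 R_1,\dots,R_k\subseteq\Omega\ \text{ and }\ R_t+B\subseteq\Omega
 \quad\Longrightarrow\quad R_s+B\subseteq U .
\]
\end{proposition}
\begin{proof}
It suffices to treat a fixed $s$ with failure probability $C\delta^3$
and then take the union of the $k$ sets obtained. Put $\kappa=\delta^n$.
The integer $n\ge3$ will be chosen in terms of $\B$, and $\delta_0$ will
be chosen after $n$. In particular, any constant $C_n^k$ may be bounded
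by $\delta^{-1}$.

\paragraph{Stopping times for the labels.}
Reveal $z_j$ gradually by bisecting all edges of $R_j$ repeatedly. The
\emph{times} are the pairs $\tau=(j,m)$ with $s\le j\le k$ and $m\ge0$,
ordered lexicographically. The first time is $o=(s,0)$. Let $Q_\tau$ be
the open cell of generation $m$ in $R_j$ that contains $z_j$, and let
$\cF_\tau$ be generated by $z_0,\dots,z_{j-1}$ and $Q_\tau$. Given
$\cF_\tau$, the point $z_j$ is uniform in $Q_\tau$. Each cell is a
translate of a member of $\cS$.

For each label put $\pi_\beta(\tau)=\PP(\beta\in\cL(B)\mid\cF_\tau)$,
and let $\tau_\beta$ be the first time at which $\pi_\beta\ge\kappa$,
or $\infty$ if there is none. By martingale convergence,
$\tau_\beta<\infty$ almost surely on $\{\beta\in\cL(B)\}$. Summing over
the countably many values of $\tau_\beta$ gives
\begin{equation}\label{count}
 \kappa\sum_\beta\PP(\tau_\beta<\infty)
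 \le\sum_\beta\PP(\beta\in\cL(B))\le L .
\end{equation}
One bisection multiplies $\pi_\beta$ by at most $2^d$, and
$\pi_\beta(j,0)=\lim_m\pi_\beta(j-1,m)$ for $j>s$. Hence
\begin{equation}\label{below}
 \pi_\beta(\tau)\le2^d\kappa\qquad
 \text{if }\tau\le\tau_\beta\text{ and }\tau_\beta>o .
\end{equation}

Let $G=\{\rho\le\delta^{-4}\}$, so that $|G^c|\le C^k\delta^8$. Discard
the paths that visit $\{M\one_{G^c}>1/4\}$. By \eqref{visit} they have
probability at most $\delta^3$. On the other paths $G$ fills at least
three quarters of every cell.

Given nonrandom sets $Z_\beta$, say that an \emph{early visit} occurs if
there are $\beta\in\cL(B)$ with $\tau_\beta>o$ and a time
$\tau\le\tau_\beta$ at which $Z_\beta$ fills at least half of $Q_\tau$.
Among the paths not discarded,
\begin{equation}\label{early}
 \PP(\text{early visit})\le C\kappa\delta^{-4}\sum_\beta|Z_\beta| .
\end{equation}
Indeed, let $\tau_\beta'$ be the first time at which $Z_\beta\cap G$
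fills at least a quarter of the cell. Then
$\PP(\tau_\beta'<\infty)\le4\int_{Z_\beta\cap G}\rho
\le4\delta^{-4}|Z_\beta|$. Whether $\tau_\beta'\le\tau_\beta$ and
$\tau_\beta>o$ is known at time $\tau_\beta'$. If so, the conditional
probability of $\beta\in\cL(B)$ is at most $2^d\kappa$ by \eqref{below}.
Summing over $\beta$ gives \eqref{early}.

\paragraph{One change of coordinates.}
We prove the following claim. Let $a\ge1$, let $n\ge a+7$, and let $V$
be open with $|V|\le\delta^{-a}$. There are open sets $V^+$ and $U^+$
with
\[
 |V^+|\le\delta^{-a^+},\qquad |U^+|\le\delta^{-C(a+n)},
\]
where $a^+\ge a$ depends on $a$ and $\B$ but \emph{not on $n$}, such
that the following holds outside an event of probability $C\delta^3$.
If all $R_j\subseteq\Omega$ and $Q_\tau+B\subseteq V$ at some time
$\tau$, then either $R_s+B\subseteq U^+$, or there is $\beta\in\cL(B)$
with
\[
 \tau_\beta<\tau,\qquad Q_{\tau_\beta}+B\subseteq V^+ .
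\]

\emph{Choosing the label.}
Take the sets $V_\beta$ of Proposition~\ref{three}(b) and put
$V_\beta'=\{M\one_{V_\beta}>1/(2L)\}$. Then
$\sum_\beta|V_\beta'|\le C\delta^{-a}$. If $Q_\tau+B\subseteq V$, some
$\beta\in\cL(B)$ has $x+B^\beta\subseteq V_\beta$ for at least a
fraction $1/L$ of the points $x\in Q_\tau$. By \eqref{halo},
\begin{equation}\label{chosen}
 Q_\tau+B^\beta\subseteq V_\beta' .
\end{equation}
In particular $V_\beta'$ contains $Q_\tau$. Discard the early visits to
the sets $V_\beta'$. By \eqref{early} this costs
$C\kappa\delta^{-4-a}\le C\delta^3$. Now either $\tau_\beta=o$ or
$\tau_\beta<\tau$.

\emph{Moving the axes.}
Consider any label $\beta$ with $\tau_\beta=(j,m)<\infty$, and a vector
$e$ of its basis. Let $h$ be the supremum of the numbers $h'\ge0$ such
that $z_i+(-h',h')e\subseteq V_\beta'$ for some $i\ge j$. Let
$\bar h\in[0,\infty]$ be the least number with
\[
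 \PP(h>\bar h\mid\cF_{\tau_\beta})\le\kappa\delta^3 .
\]
Discard the paths on which $h>\bar h$ for some $\beta$ and $e$. By
\eqref{count} this costs at most $dL\delta^3$.

For real $y$ with $|y|<\bar h$, translating the rest of the path by $ye$
gives
\[
 \kappa\delta^3<\sum_{i\ge j}\PP(z_i+ye\in V_\beta'\mid\cF_{\tau_\beta})
 \le\sum_{i\ge j}\av{M^{i-j}\one_{V_\beta'}}{Q_{\tau_\beta}+ye}.
\]
Hence $Q_{\tau_\beta}+ye$ lies in
$W_\beta=\{M^k\one_{V_\beta'}>\kappa\delta^3/k\}$. Use
Proposition~\ref{three}(a) with $p=1+1/n$. Since
$\kappa^{-p}=\kappa^{-1}\delta^{-1}$, we obtain
\begin{equation}\label{sharp}
 \sum_\beta|W_\beta|
 \le C_n^k(\kappa\delta^3)^{-p}\delta^{-a}
 \le\kappa^{-1}\delta^{-a-6}.
\end{equation}
The factor $\kappa^{-1}$ here will cancel the factor $\kappa$ in
\eqref{early}.

For the label in \eqref{chosen} we have $\tau_\beta\le\tau$, and
$Q_\tau$ contains one of the points $z_i$ with $i\ge j$. So $h$ is at
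least the half-length of $B^\beta$ along $e$. It follows that $W_\beta$
contains all the axes of $x+B^\beta$, for every $x\in Q_{\tau_\beta}$.

\emph{Recovering the shape.}
For a parameter $\gamma$, apply Lemma~\ref{cross} to each $W_\beta$ in
the basis of $\beta$, obtaining $W_\beta'$ and $Z_\beta$. Add to
$Z_\beta$ the points $x\in\Omega$ for which some $B'\in\cS$ satisfies
$x+B'\subseteq W_\beta'$ and $\av{\one_\Omega}{x+B'}\le\gamma^b$. By
Proposition~\ref{three}(c), a large constant $b=b(\B)$ ensures that
$|Z_\beta|\le2\gamma|W_\beta|$. Put
\[
 \Omega_1=\{M\one_\Omega>\gamma^b\},\qquad
 \Omega(\gamma)=\{M\one_{\Omega_1}>1/2\}.
\]
The $L^2$ bound gives $|\Omega(\gamma)|\le\gamma^{-2b}\delta^{-2}$.

For the chosen label, every $x\in Q_{\tau_\beta}\setminus Z_\beta$ has
$x+B\subseteq x+B^\beta\subseteq W_\beta'$. Such a point also lies in
$\Omega$, so $x+B\subseteq\Omega_1$. If $Z_\beta$ fills less than half
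of $Q_{\tau_\beta}$, then \eqref{halo} gives
$Q_{\tau_\beta}+B\subseteq\Omega(\gamma)$. We use this with two values
of $\gamma$.

For the case $\tau_\beta>o$, take $\gamma=\delta^{a+13}$ and
$V^+=\Omega(\gamma)$. By \eqref{early} and \eqref{sharp}, an early visit
to the sets $Z_\beta$ has probability at most
\[
 C\kappa\delta^{-4}\cdot\gamma\kappa^{-1}\delta^{-a-6}=C\delta^3 .
\]
Thus we may take $a^+=2b(a+13)+2$.

For the case $\tau_\beta=o$, take $\gamma=\kappa\delta^{a+14}$ and
$U^+=\Omega(\gamma)$. Now $Z=\bigcup_\beta Z_\beta$ has measure at most
$2\delta^8$. It fills half of $Q_o=R_s$ with probability at most
$2\PP(z_s\in Z)\le\delta^3$, by \eqref{visit}. This proves the claim.

\paragraph{Iteration.}
Set $a_1=1$ and $a_{i+1}=a_i^+$, and choose $n\ge a_{L+1}+7$. Apply the
claim $L+1$ times, starting from $V=\Omega$ and replacing $V$ by $V^+$
each time. Let $U$ be the union of the sets $U^+$. Take a path outside
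the exceptional events that satisfies the hypotheses, and start at
$\tau=(t,0)$. If the first alternative of the claim never occurred, we
would obtain $L+1$ labels of $B$ with strictly decreasing stopping
times. These labels would be distinct, which is impossible. Hence
$R_s+B\subseteq U$.
\end{proof}

\subsection{The estimate for iterates}
To prove Theorem~\ref{word}, we collect $d$ selected steps of a path at
its starting point. Dilate so that $|E|=1$, and assume $|F|>0$. By
monotone convergence, we may replace $M_\B$ by a maximum of finitely
many operators $A_P$ with $P\in\mathcal P$, at the cost of a factor
$C^k$. Choosing maximizers turns the pairing into $\PP(z_k\in F)$ for a
path as above. Write
\[
 \PP(z_k\in F)=C_1^k\,\delta\,|F|^{1/2},
\]
where $C_1$ is a large constant, and assume $\delta>0$. It suffices to
prove that $\theta(E,F)\ge\delta^C$.

The $L^2$ bound for $M$ shows that $\delta\le\delta_0^k$ if $C_1$ is
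large, and we may take $\delta_0$ as small as we wish. The bounds
$\PP(z_k\in F)\le1$ and $\PP(z_k\in F)\le C^k|F|^{3/4}$ give
$\delta^4\le|F|\le\delta^{-2}$. In particular
$\PP(z_k\in F)\ge\delta^3$. Let $\Omega=\{M^k\one_F>\delta^4\}$, so that
$|\Omega|\le\delta^{-11}$. If $R_j\not\subseteq\Omega$, the conditional
probability of $z_k\in F$ given $z_0,\dots,z_{j-1}$ is at most
$\delta^4$. Therefore
\begin{equation}\label{success}
 \PP(z_k\in F,\ R_1,\dots,R_k\subseteq\Omega)
 \ge\delta^3-k\delta^4\ge\delta^3/2 .
\end{equation}

Abbreviate $P_j(z_{j-1})$ to $P_j$. Choose $t_1\le\dots\le t_d$ and
$v_i\in\overline{P_{t_i}}$ to maximize $|\det(v_1,\dots,v_d)|$, and put
$B_i=P_{t_i}+\dots+P_{t_d}\in\cS$. By Cramer's rule every $P_j$ is
contained in $B_1$. Hence $z_k\in z_0+kB_1$.

We construct open sets $U_d,\dots,U_0$ of measure at most $\delta^{-C}$
such that
\begin{equation}\label{collect}
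 z_{t_i-1}+B_i\subseteq U_i\quad(1\le i\le d),\qquad
 z_0+B_1\subseteq U_0
\end{equation}
on the event in \eqref{success}, apart from probability $d\delta^4$.
Take $U_d=\Omega$. Given $U_i$, we have
\[
 R_{t_i}+B_i\subseteq z_{t_i-1}+2B_i
 \subseteq\Omega\cup\{M\one_{U_i}>3^{-d}\}.
\]
Apply Proposition~\ref{transport} to the set on the right and the shape
$B_i$, with $\delta$ replaced by a fixed power $\delta^q$, $q\ge4$,
small enough for its hypothesis. Call the resulting set $U_{i-1}$. For
$i>1$ it contains $R_{t_{i-1}}+B_i=z_{t_{i-1}-1}+B_{i-1}$. For $i=1$ it
contains $R_1+B_1\supseteq z_0+B_1$. This proves \eqref{collect}.

Both $z_0+B_1$ and $z_k+B_1$ lie in $R=z_0+(k+1)B_1$, and $R$ lies in
$U=\{M\one_{U_0}>(k+2)^{-d}\}$. Since $|U|\le\delta^{-C}$, we can apply
Proposition~\ref{three}(c) to $X=E$ and $X=F$, with $\gamma$ a fixed
power of $\delta$, so that both exceptional sets have measure at most
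$\delta^{10}$. By \eqref{visit} they are visited with probability at
most $\delta^4$. Some path in \eqref{success} therefore satisfies
\eqref{collect} and
\[
 \av{\one_E}{z_0+B_1}>\gamma,\qquad \av{\one_F}{z_k+B_1}>\gamma .
\]
For this path both sets have density at least $(k+1)^{-d}\gamma$ in
$R$. Finally, $R$ lies in a sum of $d$ members of $\B$ whose volume is
at most $C|R|$. Thus $\theta(E,F)\ge\delta^C$, and Theorem~\ref{word}
follows. \qed

\section{Weighted bounds and a bounded correction}\label{correction}
We now show that the exponential moment enters the weighted norm of
$M_\B^k$ only once, however large $k$ is. By scaling $f$ we may assume
$\alpha=1$. Put $K=K_1(f)$.

\begin{lemma}\label{weighted}
Let $w=e^{\sigma f/8}$. There is $C_0\ge1$ depending only on $\B$ such
that
\[
 \|w^{\pm1}M_\B^k(w^{\mp1}g)\|_2\le K^dC_0^k\|g\|_2,\qquad k\ge0 .
\]
\end{lemma}
\begin{proof}
We have $\av{e^f}R\av{e^{-f}}R\le K^2$ for $R\in\B$. For
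$P\in\mathcal P$, Cauchy--Schwarz gives
\[
 \int|A_Pg|^2e^f\le\int|g|^2e^f\,A_P(e^fA_Pe^{-f})
 \le CK^2\int|g|^2e^f .
\]
By \eqref{sums}, if $B$ is a sum of $d$ members of $\mathcal P$, then
$A_B$ has norm at most $CK^d$ on $L^2(e^f)$. Testing on $e^{-f}\one_R$,
for a translate $R$ of $B/2$, gives
$\av{e^f}R\av{e^{-f}}R\le CK^{2d}$. The same bound follows for sums of
$d$ members of $\B$. The level sets $E_i=\{i\le f<i+1\}$ therefore
satisfy
\[
 \theta(E_i,E_j)\le\theta_{ij}:=CK^{2d}e^{-|i-j|}.
\]

Let $k\ge1$. By Theorem~\ref{word}, the sublinear operator
$\one_{E_i}M_\B^k\one_{E_j}$ has restricted weak type $(2,2)$ with
constant $C^k\theta_{ij}^\sigma$. It is a contraction on $L^\infty$.
Marcinkiewicz interpolation, in the form of Stein and Weiss, bounds its
$L^4$ norm by $C^k\theta_{ij}^{\sigma/2}$. Interpolating with the
$L^{4/3}$ bound $C^k$ bounds its $L^2$ norm by
$C^k\theta_{ij}^{\sigma/4}$. After conjugation by $w^{\pm1}$ the norm is
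at most $C^kK^de^{-\sigma|i-j|/8}$. The lemma follows from Young's
inequality on $\ell^2(\mathbb Z)$.
\end{proof}

Define $\mathcal Rg=\sum_{k\ge0}(2C_0)^{-k}M_\B^kg$ for $g\ge0$. Then
$g\le\mathcal Rg$ and $M_\B\mathcal Rg\le2C_0\mathcal Rg$. By
Lemma~\ref{weighted}, the sublinear operator
\[
 \mathcal Hg=w^{-1}\mathcal R(wg)+w\,\mathcal R(w^{-1}g)
\]
has $L^2$ norm at most $4K^d$. Take a positive $g_0\in L^2$ and set
$g=\sum_{m\ge0}(8K^d)^{-m}\mathcal H^mg_0$, so that
$\mathcal Hg\le8K^dg$. The functions $w_1=\mathcal R(wg)$ and
$w_2=\mathcal R(w^{-1}g)$ satisfy
\[
 wg\le w_1\le8K^dwg,\qquad w^{-1}g\le w_2\le8K^dw^{-1}g,\qquad
 M_\B w_i\le2C_0w_i .
\]
They are thus $A_1$ weights with a constant independent of $K$, and
Jensen's inequality gives $\|\log w_i\|_{\BLO}\le\log(2C_0)$. With
$u=(4/\sigma)\log w_1$ and $v=(4/\sigma)\log w_2$, we obtain
\[
 |f-u+v|\le(4/\sigma)(\log8+d\log K).
\]
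Let $h$ be the truncation of $f-u+v$ at height $(4d/\sigma)\log K$. The
remainder is bounded by $(4/\sigma)\log8$, and we add it to $u$. This
proves \eqref{decomp}. The upper bound in \eqref{formula} follows by
treating the real and imaginary parts of $f$ and letting
$\alpha\uparrow a_*(f)$.

\section{Exponential integrability and the converse}\label{conversesection}
The lower distance bound holds for every convex basis. After proving it,
we build the functions of Theorem~\ref{converse} from nested open sets,
each of which is thin on every segment that leaves the preceding one.

\paragraph{The lower distance bound.}
Let $R\in\B$ and $g\in\BMO$. After an affine change of variables, $R$
lies between concentric balls of radii $1$ and $d$. Every cube then lies
in a homothetic copy of $R$ of comparable volume. So the oscillation of
$g$ on cubes is at most $C_d\|g\|_{\BMO}$. The John--Nirenberg inequality
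\cite{jn}, on a cube of comparable volume containing $R$, gives
$\av{e^{\alpha|g-g_R|}}R\le C_d$ whenever $\alpha\|g\|_{\BMO}\le c_d$.
Take $g=f-h$ with $h$ bounded. Since $a_*(f-h)=a_*(f)$, this completes
the proof of Theorem~\ref{distance}.

\paragraph{Sets that are thin on all lines.}
Random translations distribute the copies of a small set evenly along
every line.

\begin{lemma}\label{random}
Let $X,H$ be nonempty bounded open sets with $|\overline X|<\epsilon|H|$,
and let $Q$ be a cube of side $\ell(Q)$. There are $\rho>0$ and points
$y_1,\dots,y_n$ such that all the sets $y_i+\rho X$ and $y_i+\rho H$ lie
in the interior of $Q$, every line meets $\bigcup_i(y_i+\rho X)$ in
length at most $C_d\epsilon\ell(Q)$, and the probability density
\[
 \nu_Q=\frac1{n|\rho H|}\sum_i\one_{y_i+\rho H}
\]
satisfies $\int\nu_Q^2\le C_d/|Q|$.
\end{lemma}
\begin{proof}
Let $Q$ be the unit cube, take $\rho$ small, and put
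$n=\lceil1/|\rho H|\rceil$. Choose the $y_i$ independently and uniformly
in the concentric cube of side $1/2$. Then
$\mathbb E\int\nu_Q^2\le1+2^d$, so the last assertion holds with
probability at least $1/2$.

Let $X^+$ be a bounded open neighborhood of $\overline X$ with
$|X^+|<\epsilon|H|$. Consider a segment
$\{p+se:|s|\le\sqrt d\}$ with $p\in Q$ and $|e|=1$. The lengths of its
intersections with the sets $y_i+\rho X^+$ are independent and are
$O(\rho)$. The sum of their means is at most $C_d\epsilon$. By
Chernoff's inequality, their sum exceeds $2C_d\epsilon$ with probability
at most $e^{-c/\rho}$, where $c>0$ is independent of $\rho,p,e$. With
probability tending to one, the sum is therefore at most $2C_d\epsilon$
for all $(p,e)$ in a $\rho^2$-net of size $O(\rho^{-4d})$. For small
$\rho$, if $p+se\in y_i+\rho X$, then $p'+se'\in y_i+\rho X^+$ for the
nearest net point $(p',e')$. This gives the bound for all lines.
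\end{proof}

Suppose that for each $j\ge0$ we have a pair $X_j,H_j$ as in the lemma
with $\epsilon=e^{-j^2}$. Let $G_0$ be the open unit cube. Given $G_j$,
take its Whitney cubes $Q$; the dilates $\frac98Q$ lie in $G_j$ and have
bounded overlap. Apply the lemma to $X_j,H_j$ in each $Q$, and let
$G_{j+1}$ be the union of all the copies of $X_j$. We may also delete a
relatively closed null set from $G_{j+1}$. Put
\[
 f=\sum_{j\ge0}\one_{G_j}.
\]

Let $I$ be a segment not contained in $G_j$. If $I$ meets a Whitney cube
$Q$, it has length at least $\ell(Q)/16$ in $\frac98Q$. Summing over
these cubes gives $|I\cap G_{j+1}|\le C_de^{-j^2}|I|$. If a bounded open
convex set $R$ is not contained in $G_j$, polar coordinates about a
point of $R\setminus G_j$ then give
\[
 |R\cap G_{j+1}|\le C_de^{-j^2}|R| .
\]
In particular $|G_j|\to0$. Given $R$, let $j_0$ be the least index with
$R\not\subseteq G_{j_0}$. Then $f\ge j_0$ on $R$, and for $m\ge0$ the
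set $\{f\ge j_0+m+2\}$ has density at most $C_de^{-m^2}$ in $R$. Hence
$a_*(f)=\infty$ for every convex basis. It remains to choose the pairs
$X_j,H_j$.

\paragraph{Bases without the density property.}
Suppose that \eqref{taub} fails for some $\lambda\in(0,1)$. By inner
regularity, for each $j$ there are a finite union $H_j$ of members of
$\B$ and a compact set of measure less than $e^{-j^2}|H_j|$ that has
density greater than $\lambda$ in each of those members. Let $X_j$ be a
small open neighborhood of this compact set.

Let $f=u-v+h$ as in Theorem~\ref{converse}(a), and put
$m_j=\essinf_{G_j}u$. Since $v$ is essentially bounded below on $G_0$,
the sequence $m_j-j$ is bounded below. Now if $u\ge m$ on a subset of
density at least $\lambda$ in some $R\in\B$, then
\[
 \essinf_Ru\ge m-\|u\|_{\BLO}/\lambda .
\]
Thus, for a Whitney cube $Q$ of $G_j$, we have
$u\ge m_{j+1}-\|u\|_{\BLO}/\lambda$ almost everywhere on $\{\nu_Q>0\}$.
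By Cauchy--Schwarz this set has measure at least $|Q|/C_d$. Apply the
same observation to a member of $\B$ that contains $Q$ and has volume
at most $C|Q|$. We obtain $m_j\ge m_{j+1}-C\|u\|_{\BLO}$, with $C$
depending only on $\B$. Summing in $j$ gives $\|u\|_{\BLO}\ge1/C$, which
proves (a).

\paragraph{Rectangles of all orientations.}
The Besicovitch construction \cite[Chapter X, Theorem 1]{stein} gives,
for each $\epsilon>0$, finitely many disjoint planar rectangles of
length one and total area one whose translates by two units along their
long sides have a union of area less than $\epsilon$. For $d>2$, take
products with a unit cube. With $\epsilon=e^{-j^2}$, let $H_j$ be the
union of the disjoint rectangles and $X_j$ the union of their
translates. When forming $G_{j+1}$, delete the boundaries of the
finitely many translated rectangles in each Whitney cube. Each of these
rectangles is then, up to a null set, a union of Whitney cubes of
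$G_{j+1}$.

Let $g=f-h$, where $h$ is bounded and may be assumed real. Let $m_j$ be
the infimum of $g_Q$ over the Whitney cubes of $G_j$, so that
$m_j\ge j-\|h\|_\infty$. Fix such a cube $Q$. The average of $g$ on each
translated rectangle in $Q$ is at least $m_{j+1}$. A rectangle and its
translate lie in a common rectangle of three times the volume. Hence
$\int g\,\nu_Q\ge m_{j+1}-C\|g\|_{\BMO}$. By Cauchy--Schwarz and the
John--Nirenberg inequality,
\[
 \Bigl|\int g\,\nu_Q-g_Q\Bigr|
 \le\|\nu_Q\|_2\,\|g-g_Q\|_{L^2(Q)}\le C\|g\|_{\BMO}.
\]
Therefore $m_j\ge m_{j+1}-C\|g\|_{\BMO}$. Summing in $j$ gives
$\|f-h\|_{\BMO}\ge1/C$, with $C$ depending only on $d$. This proves (b)
and completes the proof of Theorem~\ref{converse}. \qed

\end{document}
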